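# Rational surfaces of additive type whose symmetry is a hyperbolic Weyl group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takenawa showed that the Cremona isometries of the space of initial values of the Hietarinta–Viallet equation form an extended Weyl group of hyperbolic type. We determine all surfaces of additive type with this property in rank at least three. There are exactly thirty types, and the group of each is computed. For every other such surface the Cremona isometries have infinite index in the orthogonal group of the symmetry lattice. Two of the thirty groups are cocompact, and exactly three are realized up to finite index by automorphisms. We also compute the groups of an infinite family of surfaces of indefinite type and arbitrary rank.

## 1 Introduction

Singularity confinement [GRP] was introduced to detect integrable discrete systems. Hietarinta and Viallet [HV] found that $x_{n+1}+x_{n-1}=x_n+a/x_n^2$ (the HV equation) passes this test although it has positive algebraic entropy.

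The integrable side is organized by Sakai's classification [S]. Discrete Painlevé equations act on finitely many types of rational surfaces, and their symmetries are governed by affine root systems. A symmetry here is a *Cremona isometry*, that is, an isometry of $\mathrm{Pic}(X)$ preserving $K_X$ and the set of effective classes. These form a group $\mathrm{Cr}(X)$.

Takenawa [T1] lifted the HV equation to a surface with a non-reduced, negative definite anticanonical divisor $D$. He proved that $\mathrm{Cr}(X)$ is an extended Weyl group of hyperbolic type, acting on the lattice $Q$ orthogonal to the components of $D$. He also constructed a Weyl group action of non-hyperbolic type on a second surface, without determining its full symmetry.

A general theory of such spaces of initial values was developed by Mase [M] and by Stokes, Mase, Willox and Grammaticos [SMWG], who note that infinitely many types of $D$ occur. When $D$ is a reduced cycle, the symmetry has been studied in [L, GHK, F]; in particular Friedman proves that it is arithmetic if $D^2=-1$. Cantat and Dolgachev [CD] classified the surfaces whose automorphism group has finite index in the Weyl group of the whole lattice $K_X^\perp$. To my knowledge, the surfaces with non-reduced $D$ and hyperbolic symmetry have not been classified.

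This paper gives that classification. **If $Q$ has rank at least three, then $\mathrm{Cr}(X)$ has finite index in $O(Q)$ for exactly thirty types of surfaces of additive type, and it is then always an extended Weyl group of hyperbolic type** (Theorem 3). Takenawa's theorem is the last entry of the list. Smooth anticanonical curves and reduced cycles are not treated.

Several of our tools have counterparts for linear differential equations, which are related to anticanonical surfaces by the work of Rains [Ra]. The intersection formula (3) parallels the diagrams of Boalch and Yamakawa [B, BY]. The change of ruling in Lemma 3 corresponds to the Fourier transform in Arinkin's algorithm [A]. The descent in Theorem 1 follows Katz's algorithm [K], in the form given by Hiroe [Hi]. No result from that theory is needed in the proofs.

In Section 2 we describe the surfaces as blow-ups of Hirzebruch surfaces. In Section 3 we find generators of their symmetry groups under a condition on the fibres. Section 4 contains the classification. In Section 5 we realize the symmetries by birational mappings, and Section 6 gives examples. Two existence statements are proved in the Appendix.

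## 2 Construction of the surfaces by blow-ups

### 2.1 Additive surfaces and their rulings

**Definition.** An *additive surface* is a smooth complex projective rational surface $X$ with an effective divisor $D=\sum d_iD_i\sim-K_X$ such that

1. the matrix $(D_i\cdot D_j)$ is negative definite;
2. the support of $D$ has simple normal crossings, and some $d_i\ge2$;
3. no $(-1)$-curve of $D$ meets the other components in fewer than three points.

It is *unnodal* if it has no $(-2)$-curve outside $D$. We put
$$Q=\{x\in\mathrm{Pic}(X): x\cdot D_i=0\text{ for all }i\},\qquad r=\operatorname{rank}Q .$$
The signature of $Q$ is $(1,r-1)$.

Any negative definite anticanonical divisor acquires normal crossings after blowing up singular points. If it is then reduced, it is an elliptic curve or a cycle. Otherwise, contracting superfluous $(-1)$-curves gives an additive surface. These operations change neither $X\setminus D$ nor $Q$.

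A *ruling* is a morphism $X\to\mathbb P^1$ with general fibre $\mathbb P^1$. We call it *admissible* if the horizontal part of $D$ is $2S$ for a section $S$.

**Lemma 1.** *Every additive surface has an admissible ruling.*

The proof is in the Appendix. For the rest of this section $X$ is unnodal, and an admissible ruling with fibre class $F$ is fixed.

Contract each fibre onto its component $F_p$ meeting $S$. This gives $\sigma:X\to\mathbb F_e$, where $e=-S^2$. The points blown up, including infinitely near ones, are called *centres*. If $T_P$ denotes the total exceptional divisor of the centre $P$, then
$$D=\sigma^*\Big(2S+\sum_p m_pF_p\Big)-\sum_PT_P,\qquad \sum_pm_p=e+2. \tag{1}$$
The fibres with $m_p>0$ are called *special*. All centres lie over them. By condition 3, either $e\ge2$, or $e=1$ and there are three special fibres, each with $m_p=1$.

A $(-1)$-curve in a fibre meets at most two other components of the union of $S$ and that fibre. Hence all vertical components of $D$ have square at most $-2$. The remaining components of special fibres are $(-1)$-curves, by adjunction and because $X$ is unnodal. We call them *ends*. They are the exceptional curves of the maximal centres, and each meets $D$ once.

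### 2.2 The lattice $Q$

Let $E$ be an end over $p$. Write $n(E)$ for its multiplicity in the fibre and $\mu_P(E)$ for its coefficient in $T_P$, and put $v_E(P)=\mu_P(E)/n(E)$. The vector $v_E$ is supported on the chain of centres $P_1,P_2,\dots$ leading to $E$. Taking the coefficient of $E$ in (1) gives
$$\sum_Pv_E(P)=m_p. \tag{2}$$
For ends $E,E'$ over $p$, define
$$\rho(E,E')=m_p-\sum_Pv_E(P)v_{E'}(P),\qquad\gamma(E)=\rho(E,E).$$

A *selection* $\epsilon=(E_p)$ is a choice of one end in every special fibre. With $S_0=S+eF$, put
$$\xi_\epsilon=S_0-\sum_p\sum_Pv_{E_p}(P)\,T_P .$$
For an irreducible $\sigma$-exceptional curve $C$ we have $C=-\sum_P(C\cdot T_P)T_P$. Comparing coefficients of $E_p$ shows that $\xi_\epsilon\cdot E_p=1/n(E_p)$, and that $\xi_\epsilon$ is orthogonal to all other exceptional curves. Since $\xi_\epsilon\cdot F=1$ and $\xi_\epsilon\cdot S=0$, it follows that $\xi_\epsilon\in Q_{\mathbb R}$. By (1),
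$$\xi_\epsilon\cdot\xi_{\epsilon'}=-2+\sum_p\rho(E_p,E_p'). \tag{3}$$

A class $x\in Q_{\mathbb R}$ is determined by the numbers $n(E)\,x\cdot E$, whose sum over each special fibre is $x\cdot F$. Therefore the $\xi_\epsilon$ span $Q_{\mathbb R}$. More generally, let $\mathcal A$ be a set of ends with $k_p\ge1$ elements in each special fibre. The $\xi_\epsilon$ with $\epsilon\subset\mathcal A$ span a space $V_{\mathcal A}$ with
$$\dim V_{\mathcal A}=1+\sum_p(k_p-1). \tag{4}$$
The space $Q_{\mathbb R}\cap F^\perp$ lies in the span of the $T_P$, so it is negative definite.

The equations $\xi_\epsilon\cdot D_i=0$ are the *proximity relations*. The values of $v_E$ at the centres lying on $F_p$ or its proper transforms add up to $1$. For a non-maximal centre $P$, the values at the centres lying on its exceptional curve add up to $v_E(P)$. In particular $v_E$ is non-increasing along its chain.

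A *jet* over $p$ is a chain of centres $P_1,\dots,P_i$, possibly empty, starting at a point of $F_p$, in which each centre lies on only one fibre component. The exceptional curve of $P_i$ has multiplicity $m_p-i$ in $D$.

An end is *simple* if $n(E)=1$. Its centres then form a jet of length $m_p$, and $\gamma(E)=0$. For two simple ends, $m_p-\rho(E,E')$ is the number of common centres. If $E$ is not simple and exactly $i$ entries of $v_E$ equal $1$, we call $m_p-i$ the *level* of $E$.

**Lemma 2.** *(a) A non-simple end of level $j$ satisfies $j\ge2$ and $\gamma(E)\ge j/2$. If $\gamma(E)=1$, then $v_E=(1,\dots,1,\frac12,\frac12,\frac12,\frac12)$ and $n(E)=2$.*

*(b) Suppose that no end over $p$ is non-simple of level $m_p$. Then for each end $E$ over $p$ there is an end $E'$ with a different first centre, so that $\rho(E,E')=m_p$.*

*Proof.* (a) Let $u$ be the exceptional curve of $P_i$, or $F_p$ if $i=0$, and put $\theta=v_E(P_{i+1})<1$. By proximity, $P_1,\dots,P_{i+1}$ is a jet, $P_{i+2}$ lies on $u$, and all entries after $\theta$ are at most $\min(\theta,1-\theta)$. The exceptional curve of $P_{i+1}$ is not an end, so its multiplicity $j-1$ in $D$ is positive. By (2),
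$$\gamma(E)=\sum_P v_E(P)\big(1-v_E(P)\big)\ge\theta(1-\theta)+(j-\theta)\max(\theta,1-\theta).$$
The right side is $j(1-\theta)$ for $\theta\le\frac12$, and $\frac j2+(2\theta-1)(\frac j2-\theta)$ for $\theta\ge\frac12$. Thus $\gamma(E)\ge j/2$, and equality forces all entries smaller than $1$ to be $\frac12$. The last entry is always $1/n(E)$.

(b) Since $F_p^2\le-2$, two centres lie on $F_p$. If one were infinitely near the other, an end above both would have level $m_p$. So they lie over different points of $\mathbb F_e$, and each has an end above it. ∎

### 2.3 Changing the ruling

For a union $J$ of jets $J_q$ over distinct points, put $C_J=S_0-\sum_{P\in J}T_P$. The sections of $\mathbb F_e$ disjoint from $S$ are graphs of polynomials of degree at most $e$, and a jet prescribes Taylor coefficients. Hermite interpolation gives two facts.

- If $|J|=e$, the sections through $J$ form a pencil, and $C_J$ is the fibre class of a ruling of $X$.
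- If $|J|=e+1$, there is one such section. Its proper transform lies outside $D$, so it has square at least $-1$. Hence it is a $(-1)$-curve of class $C_J$.

**Lemma 3.** *Let $J_p$ be a jet of length $m_p-2\ge0$, and let $u$ be its last exceptional curve ($u=F_p$ if it is empty). For each other special point $q$, let $J_q$ be the jet of a simple end. Then $C_J$ defines an admissible ruling with section $u$. Its special fibres are*
$$C_{J\cup\{P\}}+T_P\qquad\text{and}\qquad S+\sum_q\Big(|J_q|\,F^{(q)}-\sum_{P\in J_q}T_P\Big). \tag{5}$$
*In the first expression $P$ runs over the centres extending the jet $J_p$. In the second, $q$ runs over all special points and $F^{(q)}$ is the full fibre.*

*Proof.* We have $|J|=e$. A general member of the pencil meets $D$ only at one point of $u$, which has multiplicity $2$. The divisors (5) are effective of class $C_J$, so they are fibres. After $u$ is removed from $D$, one connected component contains $S$, and one lies over each $P$. Each is vertical, hence contained in one of the fibres (5). ∎

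### 2.4 Symbols

Let $u$ have multiplicity $2$ in the anticanonical divisor. A *tail of order $k$* on $u$ is a chain of centres $B_1,\dots,B_{2k}$ with these properties:

- $B_1,\dots,B_k$ lie on $u$;
- $B_1$ and $B_{k+1},\dots,B_{2k}$ each lie on only one anticanonical component;
- no other centre lies above $B_1$.

A tail produces a chain of $2k-1$ curves of square $-2$, with multiplicities $1,2,\dots,k,\dots,2,1$, and one $(-1)$-curve outside $D$. The middle curve of the chain meets $u$.

We name some special fibres as follows.

| Symbol | $m_p$ | Ends |
|---|---|---|
| $\langle k\rangle$ | $1$ | $k$ simple ends |
| $[m]$ | $m$ | two simple ends with $\rho=m$ |
| $[m,l]$, $1\le l\le m$ | $m$ | three simple ends with pairwise values $\rho=l,m,m$ |
| $*$ | $2$ | one end, from a tail of order $2$ on $F_p$ |
| $\{k_2,\dots,k_n\}$ | $3$ | ends of tails of these orders, one on each exceptional curve of $n-1$ points of $F_p$ |

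Thus $[1]=\langle2\rangle$, $[1,1]=\langle3\rangle$ and $[3,3]=\{1,1,1\}$. The *symbol* of a ruling is the list of its special fibres. It prescribes a sequence of blow-ups of $\mathbb F_e$, and hence the weighted dual graph of $D$.

## 3 The Picard group and symmetry

### 3.1 Cremona isometries

**Lemma 4.** *Let $X$ be an additive surface. Every Cremona isometry permutes the $D_i$, preserving multiplicities. Conversely, if $X$ is unnodal, an isometry $s$ that permutes the $D_i$ and sends the fibre class $F_1$ of a ruling to the fibre class $F_2$ of a ruling is a Cremona isometry.*

*Proof.* A negative definite effective divisor is the only member of its linear system. So the classes $c$ for which both $c$ and $-K_X-c$ are effective are the subdivisors of $D$. The minimal nonzero ones are the $D_i$. This proves the first claim.

For the converse, the $D_i$ are smooth and rational by Lemma 1. The class $sK_X-K_X$ lies in their span, and is orthogonal to them by adjunction. So it is zero.

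An irreducible curve $C\not\subset D$ has $\chi(C)=p_a(C)+D\cdot C\ge1$, since it is not a $(-2)$-curve. Moreover $(K_X-sC)\cdot F_2=-2-C\cdot F_1<0$. By Riemann–Roch, $sC$ is effective. The same argument applies to $s^{-1}$. ∎

From now on in this section $X$ is unnodal. Let $F'$ be the class of an admissible ruling with section $u$, and let $B_1,\dots,B_{2k}$ be a tail on $u$ whose curves are vertical for $F'$. Let $w$ be the product of the reflections in the mutually orthogonal $(-2)$-classes
$$F'-T_{B_i}-T_{B_{2k+1-i}},\qquad 1\le i\le k. \tag{6}$$
For $k=2$ this is the construction of [T1].

The isometry $w$ fixes $F'$, reverses the chain of the tail, and fixes the other components of $D$. By Lemma 4, $w\in\mathrm{Cr}(X)$. If $z$ is orthogonal to the chain, then $z\cdot T_{B_i}$ is independent of $i$, and therefore
$$w(z)=z+\frac{z\cdot\alpha}{k}\,\alpha,\qquad\alpha=kF'-\sum_iT_{B_i},\qquad\alpha^2=-2k. \tag{7}$$

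### 3.2 Generators

Call an admissible ruling *elementary* if all its non-simple ends lie in one fibre, and each comes from a tail on a component of multiplicity one in that fibre.

For a selection $\epsilon$ of such a ruling, put $k=\max_pn(E_p)$ and $\alpha_\epsilon=k\xi_\epsilon$. There is an involution $w_\epsilon\in\mathrm{Cr}(X)$ that fixes $S$, acts on $Q$ as the reflection in $\alpha_\epsilon$, and satisfies
$$w_\epsilon F=F+\alpha_\epsilon. \tag{8}$$
For $k\ge2$, apply (7) to the tail of the non-simple end and the ruling of Lemma 3 given by the other ends of $\epsilon$. For $k=1$, take the reflection in $\alpha_\epsilon=C_J$, where $|J|=e+2$. It fixes the ruling class obtained by shortening $J$ by two centres, so Lemma 4 applies.

Let $G$ be the stabilizer of $F$ in $\mathrm{Cr}(X)$. The curve $S$ and the components of the special fibres generate $\mathrm{Pic}(X)$. By Lemma 4, $G$ is therefore the group of automorphisms of their weighted dual graph that fix $S$. An element of $G$ permutes the $T_P$ and respects the order of infinitely near points. Hence it is determined by its action on the ends.

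**Theorem 1.** *For an elementary ruling, the stabilizer of $S$ in $\mathrm{Cr}(X)$ is generated by $G$ and the $w_\epsilon$. It acts faithfully on $Q$.*

*Proof.* Let $s$ fix $S$. Then $sF$ is nef, and $x=sF-F$ belongs to $Q$. Put $N=sF\cdot F=x\cdot F\ge0$. From $(sF)^2=0$ we get
$$x^2=-2N,\qquad sF\cdot x=-N.$$
If $N=0$, then $x=0$ because $Q\cap F^\perp$ is negative definite. So $s\in G$.

If $N>0$, the numbers $t_E=n(E)(sF\cdot E)/N$ are nonnegative, with sum $1$ in each special fibre. Intersecting with the ends shows that
$$x=N\sum_\epsilon\Big(\prod_pt_{E_p}\Big)\xi_\epsilon .$$
Since $sF\cdot x<0$, some selection has $sF\cdot\alpha_\epsilon<0$. By (8), $w_\epsilon sF\cdot F<N$. Induction on $N$ proves the first assertion.

If $s$ is trivial on $Q$, then $x\in Q\cap Q^\perp=0$, so $s\in G$. Two different ends define different linear forms on $Q$, unless each is alone in its fibre. By Lemma 2(b), at most one fibre has a single end. Thus $s$ fixes all ends, and $s=1$. ∎

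### 3.3 A family of arbitrary rank

Take a line $L\subset\mathbb P^2$ and the anticanonical divisor $3L$. Blow up $n\ge3$ points of $L$, with exceptional curves $u_i$. Then blow up a tail of order $k_i$ on each $u_i$, with last exceptional curve $E_i$. Call the result $X(k_1,\dots,k_n)$.

Let $\Phi_i$ be the class of the lines through the $i$th point. Define $w_i$ and $\alpha_i$ by (6) and (7), with $F'=\Phi_i$. Then $\alpha_i\cdot E_j=\delta_{ij}$, and the $\alpha_i$ form a basis of $Q$ with
$$\alpha_i^2=-2k_i,\qquad\alpha_i\cdot\alpha_j=k_ik_j\quad(i\ne j).$$
Except for $(1,1,1)$, the class $\sum\alpha_i/k_i$ has positive square, so the surface is additive.

**Theorem 2.** *Let $X=X(k_1,\dots,k_n)$ be unnodal, and suppose that the orders are not $(1,1,1)$ or a permutation of $(1,1,3)$. Let $A$ be the generalized Cartan matrix with $a_{ij}=-k_j$ for $i\ne j$. Then $\mathrm{Cr}(X)$ acts faithfully on $Q$ as $W(A)\rtimes\mathrm{Aut}(A)$.*

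*Proof.* Every automorphism of the weighted graph of $D$ fixes $L$:

- For $n\ge4$, it is the only vertex of valency at least four.
- For $n=3$, the curves of square at most $-3$ are the $u_i$ with $k_i\ge2$. If there are at least two, $L$ is their common neighbour.
- If there is only one, $L$ is its only neighbour of multiplicity $3$, because $k_i\ne3$.

So $\mathrm{Cr}(X)$ permutes the $u_i$ and preserves the $k_i$. By Lemma 4, every such permutation is realized by permuting the corresponding blow-ups.

The ruling $\Phi_1$ is elementary, with section $u_1$ and symbol $[k_1]\{k_2,\dots,k_n\}$. Its two special fibres are not isomorphic. Hence $G$ is generated by $w_1$ and the permutations fixing the index $1$. The classes $\alpha_\epsilon$ are $\alpha_i$ and $w_1\alpha_i$, for $i\ge2$.

By Theorem 1, the $w_i$ generate a group acting faithfully as $W(A)$, and together with the permutations they generate $\mathrm{Cr}(X)$. The permutations normalize this group and act as diagram automorphisms. No nontrivial diagram automorphism lies in $W(A)$, so the whole action is faithful. ∎

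**Remark.** The HV surface is of the form $X(2,2,2)$, and Example 2 of [T1] is $X(3,3,3)$. Both are unnodal, since $Q$ has no vector of square $-2$. Thus Theorem 2 contains Takenawa's theorem and determines the full symmetry of his second example. It does not use a description of $O(Q)$, which is the step of [T1] that requires hyperbolic type.

## 4 The classification

Throughout this section $X$ is an additive surface with $r\ge3$.

In a diagram, a node $d$ stands for a root of square $-2d$. Two nodes $d,d'$ joined by $-$ have product $\max(d,d')$, and joined by $=$ they have product $2\max(d,d')$. Other pairs are orthogonal. We write $\mathrm{star}(\dots)$ for a central node $1$ joined by $-$ to each listed arm. In $T_{p,q,r}$ all nodes are $1$.

| $r$ | Symbol | $-K_X^2$ | Diagram |
|---|---|---|---|
| 10 | $\langle2\rangle\langle3\rangle\langle7\rangle$ | 4 | $T_{2,3,7}$ |
| 9 | $\langle2\rangle\langle4\rangle\langle5\rangle$ | 3 | $T_{2,4,5}$ |
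| 8 | $\langle3\rangle\langle3\rangle\langle4\rangle$ | 2 | $T_{3,3,4}$ |
| 6 | $[1,1][1][1][1]$ | 1 | $\mathrm{star}(1{-}1,1,1,1)$ |
| 6 | $[1][1][1][1][1]$ | 2 | $\mathrm{star}(1,1,1,1,1)$ |
| 5 | $[1,1][1][2]$ | 1 | $\mathrm{star}(1{-}1,1,2)$ |
| 5 | $[1][1][1][2]$ | 2 | $\mathrm{star}(1,1,1,2)$ |
| 4 | $[1,1][3]$ | 1 | $1-1-1-3$ |
| 4 | $[2,1][2]$ | 1 | $1-1-2-1$ |
| 4 | $[2,2][2]$ | 2 | $2-2-1-2$ |
| 4 | $[1][1][3]$ | 2 | $\mathrm{star}(1,1,3)$ |
| 4 | $[1][2][2]$ | 2 | $\mathrm{star}(1,2,2)$ |
| 4 | $[3,3][1]$, i.e. $X(1,1,1,1)$ | 3 | complete graph on four nodes $1$ |
| 4 | $[2][2][2]$ | 4 | $\mathrm{star}(2,2,2)$ |
| 3 | $[m][3]$, $m=2,3$ | $2m-2$ | $m-1-3$ |
| 3 | $[m][4]$, $m=1,2,3,4$ | $2m$ | $m-1-4$ |
| 3 | $[4,l]$, $l=1,2,3$ | $l$ | $l-1=1$ |
| 3 | $[4,4]$ | 4 | $4-4-1$ |
| 3 | $[2,1]*$ | 1 | $1-2=2$ |
| 3 | $[2,2]*$ | 2 | $2-2=2$ |
| 3 | $[1][2]*$ | 2 | $1-2=2$ |
| 3 | $[2][2]*$ | 4 | $2=2=2$ |
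| 3 | $[2]\{1,2\}$, i.e. $X(1,2,2)$ | 4 | $2=2$, both joined by $-$ to a node $1$ |
| 3 | $[2]\{2,2\}$, i.e. $X(2,2,2)$ | 6 | three nodes $2$, pairwise joined by $=$ |

The first three diagrams are classical; they also occur for anticanonical cycles [L].

**Theorem 3.** *For an additive surface $X$ with $r\ge3$, the following are equivalent.*

*(a) The image of $\mathrm{Cr}(X)$ has finite index in $O(Q)$.*

*(b) $X$ is unnodal and has an admissible ruling with one of the thirty symbols of the table.*

*(c) $Q_{\mathbb R}$ has a root basis with Cartan matrix $A$ of hyperbolic type, such that $\mathrm{Cr}(X)$ acts faithfully on $Q$ as $W(A)\rtimes\mathrm{Aut}(A)$.*

*One may take for $A$ the matrix of the listed diagram. Every symbol occurs, and different symbols give non-isomorphic surfaces.*

We use two standard facts. For $r\ge3$, the group $O(Q)$ acts discretely and with finite covolume on hyperbolic $(r-1)$-space. A Weyl group of hyperbolic type and rank $r\geq 3$ also has finite covolume [Hu, §6.8]. In particular, (c) implies (a).

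### 4.1 A necessary condition

**Lemma 5.** *Assume (a). Then no class of square $-2$ in $Q$ is effective, so $X$ is unnodal. For any admissible ruling, $V_{\mathcal A}$ is negative semidefinite if its dimension is less than $r$, and negative definite if its dimension is less than $r-1$.*

*Proof.* The projection $h$ of an ample class to $Q_{\mathbb R}$ is obtained by adding a nonnegative combination of the $D_i$. It is nef, and $h^2>0$. Its orbit under $\mathrm{Cr}(X)$ consists of nef classes. By finite covolume, this orbit accumulates at every point of the sphere at infinity. Hence the whole positive cone of $Q_{\mathbb R}$ is nef.

Consequently, if $C$ is effective and not orthogonal to $Q$, then $Q_{\mathbb R}\cap C^\perp$ contains no vector of positive square. This excludes effective classes of square $-2$ in $Q$. Applied to an end $E\notin\mathcal A$, it shows that $V_{\mathcal A}$ is negative semidefinite.

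Suppose $\mathcal A$ omits two ends $E,E'$. By (4), they define different hyperplanes of $Q_{\mathbb R}$. A nonzero isotropic $x\in V_{\mathcal A}$ would lie in the radical of both, so both would equal $x^\perp$. This is impossible. ∎

### 4.2 Proof that (a) implies (b)

Choose an admissible ruling for which $c=\sum_E(n(E)-1)$ is minimal.

**Case I: all ends are simple.** By Lemma 2(b), each special fibre has two ends with $\rho=m_p$. Suppose that $\mathcal A$ consists of $k_p$ ends over each $p$, with pairwise $\rho=m_p$. Let $x$ be the average of the $\xi_\epsilon$ for $\epsilon\subset\mathcal A$. By (3), for every such $\epsilon$,
$$x\cdot\xi_\epsilon=x^2=-2+\sum_pm_p\Big(1-\frac1{k_p}\Big). \tag{9}$$
Thus $V_{\mathcal A}$ is negative definite, degenerate or indefinite according as (9) is negative, zero or positive. When all $k_p=2$, its value is $(e-2)/2$.

*Suppose $e=1$.* The symbol is $\langle k_1\rangle\langle k_2\rangle\langle k_3\rangle$ with $\sum1/k_i<1$. By Lemma 5, this inequality fails whenever one $k_i$ is lowered. So the triple is $(2,3,7)$, $(2,4,5)$ or $(3,3,4)$.

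*Suppose $e\ge3$.* Two ends per fibre already give an indefinite space, so there are no other ends. The symbol is $[m_1]\cdots[m_{r-1}]$ with $\sum m_i\ge5$. Omitting an end over $q$ gives $\sum_{p\ne q}m_p\le4$. The solutions are
$$(1,1,1,1,1),\ (1,1,1,2),\ (1,1,3),\ (1,2,2),\ (2,2,2),$$
$$(2,3),\ (3,3),\ (1,4),\ (2,4),\ (3,4),\ (4,4).$$

*Suppose $e=2$.* Two ends per fibre give a degenerate space. By Lemma 5 there is exactly one more end. So one fibre is $[m,l]$, the others are $[m_p]$, and $\sum m_p=4$. This gives fourteen symbols, ten of which are in the table.

For the other four, apply Lemma 3 to the fibre $[m,l]$. When $m=3$, take for $J_p$ the common first centre of the two ends with $\rho=l$. By (5) the new ends are simple, so the new symbol can be read from the graph of $D$:
$$[2,1][1][1]\to[1,1][1][2],\qquad [2,2][1][1]\to[1][1][1][2],$$
$$[3,1][1]\to[1,1][3],\qquad [3,2][1]\to[1][1][3].$$
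Case I therefore gives $3+11+10=24$ symbols.

**Case II: some end $E$, over $p$, is not simple.**

*Step 1: all non-simple ends lie over $p$, and $m_p\le3$.* Since $r\ge3$, Lemma 5 gives $\xi_\epsilon^2<0$, that is, $\sum_q\gamma(E_q)<2$ for every selection. By Lemma 2(a), all non-simple ends lie over $p$ and have level at most $3$.

If $m_p\ge4$, Lemma 2(b) gives an end $E'$ with $\rho(E,E')=m_p$. Take selections through $E$ and $E'$ that agree elsewhere. Then
$$(\xi_\epsilon+\xi_{\epsilon'})^2=-8+\gamma(E)+\gamma(E')+2m_p>0 .$$
This vector lies in a two-dimensional $V_{\mathcal A}$, contrary to Lemma 5.

*Step 2: some $q\ne p$ has $m_q\ge2$.* Suppose not. Apply Lemma 3 with $J_p$ empty if $m_p=2$, and equal to the first centre of $E$ if $m_p=3$. All the jets have length at most one. By (5), each new end is either simple or an old end whose multiplicity has not increased.

Let $\theta$ be the first entry of $v_E$ smaller than $1$. The new multiplicity of $E$ is $\theta\,n(E)$ if $E$ has level $2$, and $(1-\theta)\,n(E)$ if it has level $3$. So $c$ decreases, a contradiction.

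*Step 3: $r=3$.* Let $q\ne p$ have $m_q\ge2$. Take two ends over $q$ with $\rho=m_q$, and two selections through $E$ that differ only in these ends. Lemma 5 gives
$$(\xi_\epsilon+\xi_{\epsilon'})^2=-8+4\gamma(E)+2m_q\le0 .$$
Hence $\gamma(E)=1$, $m_q=2$, and equality holds. Lemma 5 now forces $r=3$. The argument applies to every non-simple $E$ and every such $q$.

*Step 4: the remaining ends.* By (4), exactly one of the following holds.

(i) There is a third special fibre, with two ends. It is $[1]$ or $[2]$.

(ii) There is a third end over $q$. That fibre is $[2,1]$ or $[2,2]$.

(iii) There is a second end $E'$ over $p$.

In (i) and (ii) the end $E$ is alone in its fibre, which is $*$ by Lemma 2. This gives the four symbols containing $*$.

In (iii) with $m_p=3$, no end has level $3$. So $E$ and $E'$ have different first centres, and the symbol is $[2]\{1,2\}$ or $[2]\{2,2\}$.

In (iii) with $m_p=2$, apply Lemma 3 with $u=F_p$. The fibres of the first kind in (5) have only simple ends, because the nonzero $\mu_P(E)$ and $\mu_P(E')$ equal $1$. The fibre containing $S$ has a single end, of multiplicity $2$. The new ruling has $c=1$, so it is again minimal, and it falls under (i) or (ii).

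Case II gives the remaining six symbols. ∎

### 4.3 Proof that (b) implies (c)

All thirty rulings are elementary. A surface with symbol $[k_1]\{k_2,\dots,k_n\}$ is of the form $X(k_1,\dots,k_n)$. To see this, contract the first fibre onto one of its ends, the second onto $F_p$, and then contract $S$. So three entries of the table follow from Theorem 2.

In the other twenty-seven cases $\mathrm{Cr}(X)$ fixes $S$, because $S$ is distinguished in the graph of $D$:

- If all fibres are of the form $\langle k\rangle$, it is the only non-reduced component.
- If all fibres are of the form $[m]$ or $*$, it is the only component of square at most $-3$.
- For $[1,1][1][2]$ and $[1,1][3]$, it is the only neighbour of the only $(-3)$-curve.
- For $[4,l]$, it is the only component of multiplicity $2$ meeting one of multiplicity $4$.
- For $[2,l][2]$ and $[2,l]*$, the components of multiplicity $2$ form a chain. The $(-3)$-curve is at, or attached to, one extremity, and $S$ is the second curve from that extremity.

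By Theorem 1, $\mathrm{Cr}(X)$ acts faithfully on $Q$ and is generated by $G$ and the $w_\epsilon$.

We now choose a root basis. Put $k=2$ if the symbol contains $*$, and $k=1$ otherwise. Number the ends of each fibre, starting in $[m,l]$ with a pair having $\rho=l$.

- Let $\alpha=\alpha_\epsilon$, where $\epsilon$ selects all the first ends.
- Whenever the transposition of the $i$th and $(i+1)$th ends over $p$ belongs to $G$, let $\beta_{p,i}$ be the change in $\xi_\epsilon$ when the former is replaced by the latter. The transposition acts on $Q$ as the reflection in $\beta_{p,i}$.
- The only missing transposition is that of the second and third ends of $[m,l]$ with $l<m$. In that case include $\alpha'=\alpha_{\epsilon'}$, where $\epsilon'$ selects the third end there and the first ends elsewhere.

These $r$ classes form a basis of $Q_{\mathbb R}$. Let $\rho_p$ be the value of $\rho$ on the first two ends over $p$. Formula (3) gives
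$$\alpha^2=-2k,\qquad\beta_{p,i}^2=-2\rho_p,\qquad\alpha\cdot\beta_{p,1}=k\rho_p,\qquad\beta_{p,i}\cdot\beta_{p,i+1}=\rho_p,$$
$$\alpha'^2=-2k,\qquad\alpha\cdot\alpha'=k^2m-2k,\qquad\alpha'\cdot\beta_{q,1}=k\rho_q,$$
where $q$ refers to the fibres other than $[m,l]$. All other products vanish. These are the diagrams of the table. Each is indefinite, and its proper connected subdiagrams are finite or affine. So each is of hyperbolic type.

The group $G$ is generated by the transpositions above and the permutations of identical fibres. The latter give exactly the automorphisms of the listed diagram. Every $\alpha_\epsilon$ is a $G$-translate of $\alpha$ or $\alpha'$. Therefore $\mathrm{Cr}(X)=W(A)\rtimes\mathrm{Aut}(A)$.

Unnodal surfaces with each symbol are constructed in the Appendix. It remains to distinguish the types. The rank, $K_X^2$, the largest multiplicity in $D$ and the number of reduced components separate all but three pairs:
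$$[1][2][2]\ \text{and}\ [2,2][2];\qquad[1][4]\ \text{and}\ [4,2];\qquad[1][2]{*}\ \text{and}\ [2,2]{*}.$$
The unique $(-3)$-curve meets one reduced component in the first member of each pair, and at least two in the second. This completes the proof of Theorem 3. ∎

**Remark.** The hypothesis $r\ge3$ is needed for finiteness. Every symbol $[m]$ with $m\ge5$ has $r=2$ and an infinite dihedral symmetry group, which has finite index in $O(Q)$.

## 5 The inverse problem

A Cremona isometry $s$ permutes the irreducible curves of negative square. It therefore takes an admissible ruling to another with the same symbol, and gives a second contraction $X\to\mathbb F_e$. Comparing the two contractions produces a birational mapping that lifts to an isomorphism between two surfaces of the same type and induces $s$. This is the method of [S, T1], and it applies to all thirty groups.

For many types there is a uniform formula, extending those of [T1]. Let $\ell_1,\dots,\ell_n$ be affine functions on $\mathbb C^2$ with distinct zero lines. Put $c_{ij}=\{\ell_i,\ell_j\}$, where $\{x,y\}=1$. Let
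$$f_i(t)=\sum_{h=1}^{k_i}b_{ih}t^{-h},\qquad b_{ik_i}\ne0,$$
and define an area-preserving birational mapping by its action on affine functions:
$$\varphi_i:\ \ell\longmapsto\ell-\{\ell_i,\ell\}\,f_i(\ell_i).$$

Its base points are the point at infinity of the line $\ell_i=0$, followed by a tail of order $k_i$. Blow up the base points of all the $\varphi_i$, and define $E_i$ and $\alpha_i$ as in §3.3. Assume that the polar divisor $D$ of $dx\wedge dy$ is negative definite, and let $X_b$ be the resulting additive surface.

**Proposition 1.** *Define new parameters by*
$$\bar f_i=-f_i,\qquad\bar b_{j1}=b_{j1}+k_jb_{i1}\quad\text{if }c_{ij}\ne0,$$
*leaving the others unchanged. If the new leading coefficients are nonzero, $\varphi_i$ lifts to an isomorphism $X_b\to X_{\bar b}$. It acts on $Q$ as the reflection in $\alpha_i$.*

*Proof.* The complement of $D$ is the union of $\mathbb C^2$ and the affine parts of the $E_j$. Here $E_j$ is the line $\ell_j=0$ in the chart given by $\varphi_j$. The mapping $\varphi_i$ is an automorphism of $\mathbb C^2\setminus\{\ell_i=0\}$. It sends $E_i$ to the line $\ell_i=0$, and that line to $\bar E_i$. If $j\ne i$ and $c_{ij}=0$, it commutes with $\varphi_j$ and sends $E_j$ to $\bar E_j$.

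Suppose $c_{ij}\neq0$. Use the coordinates $y=\ell_j$ and $z=\ell_i+c_{ij}f_j(y)$ near $E_j$, and put $k=k_j$. Then
$$\bar y=y-c_{ij}f_i(\ell_i)=y+\frac{b_{i1}}{b_{jk}}\,y^k+O(y^{k+1}).$$
Both for $k=1$ and for $k\ge2$, it follows that
$$f_j(\bar y)+\frac{kb_{i1}}{\bar y}=f_j(y)+O(1).$$
So $\bar z$ is regular along $y=0$. Since the area form is preserved, $E_j$ is mapped birationally onto $\bar E_j$.

Thus, on the normal surfaces obtained by contracting $D$, neither $\varphi_i$ nor its inverse contracts a curve. By Zariski's main theorem it is an isomorphism, and it lifts to their minimal normal crossing resolutions.

Finally, $\alpha_j$ meets the line $\ell_i=0$ with intersection number $-1$ if $j=i$, with $k_j$ if $c_{ij}\ne0$, and with $0$ otherwise. Its image is accordingly $-\alpha_i$, $\alpha_j+k_j\alpha_i$ or $\alpha_j$. ∎

Pairwise non-parallel lines give the surfaces $X(k_1,\dots,k_n)$. Parallel lines $x=\text{const}$ of orders $m_1,\dots,m_s$, together with the line $y=0$, give the symbol $[m_1]\cdots[m_s]$ if the last line has order $1$. They give $[m_1]\cdots[m_s]*$ if it has order $2$.

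## 6 Some examples

### 6.1 Cocompact symmetry

Exactly two diagrams in the table have no affine subdiagram, namely those of $[2][3]$ and $[3][3]$. Their groups are cocompact and contain no parabolic elements. The algebraic entropy is the logarithm of the spectral radius on the Picard group [T2]. So on these two surfaces every symmetry of infinite order has positive entropy. By contrast, the HV surface also carries a discrete Painlevé equation [T1].

For $[2][3]$, take $\ell_1=x$, $\ell_2=x-1$ and $\ell_3=y$, with orders $2,3,1$. Iterating $\varphi_3\varphi_2\varphi_1$ and eliminating $y$ gives
$$\frac{z_{n-1}}{x_n-x_{n-1}}+\frac{z_n}{x_n-x_{n+1}}=\frac{a_n}{x_n}+\frac{b_n}{x_n-1}+(-1)^n\left(\frac{A}{x_n^2}+\frac{B}{(x_n-1)^2}+\frac{C}{(x_n-1)^3}\right),$$
where $AC\ne0$. By Proposition 1, the parameters satisfy
$$a_n+b_n=z_n+z_{n-1},\qquad a_{n+1}+a_n=2z_n,\qquad b_{n+1}+b_n=3z_n .$$
Hence $z_{n+1}-3z_n+z_{n-1}=0$. The Coxeter element has characteristic polynomial $(t+1)(t^2-3t+1)$ on $Q$. For generic parameters the entropy is therefore $\log\frac{3+\sqrt5}2$, the same as for the HV equation.

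### 6.2 Autonomous realizations

The HV equation is an automorphism of a single surface. The classification shows how rarely a whole hyperbolic Weyl group can be realized in this way, even up to finite index.

**Corollary 1.** *Let $X$ be an additive surface with $r\ge3$. If the image of $\mathrm{Aut}(X)$ has finite index in $O(Q)$, then $X$ has type $[2,2]*$, $[2][2]*$ or $X(2,2,2)$. Each of these types contains such a surface.*

*Proof.* By Theorem 3, $X$ is in the table. Restriction to $D$ defines a homomorphism
$$\psi:Q\to\mathrm{Pic}^0(D)=H^1(\mathcal O_D)\cong\mathbb C,$$
which automorphisms preserve up to a scalar. By Borel's density theorem, a subgroup of finite index in $O(Q)$ acts irreducibly on $Q_{\mathbb C}$. So $\psi=0$.

Suppose $\alpha\in Q$ has square $-2$. By Lemma 5, neither $\alpha$ nor $-\alpha$ is effective. The exact sequence
$$0\to\mathcal O(\alpha+K_X)\to\mathcal O(\alpha)\to\mathcal O_D\to0$$
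and $h^2(\alpha+K_X)=h^0(-\alpha)=0$ give $h^1(\alpha)\ge1$. But $h^0(\alpha)=h^2(\alpha)=0$ and $\chi(\alpha)=0$, a contradiction. So the diagram has no node $1$, which leaves the three stated types.

Conversely, take $f_i=b_i/t^2$ for $i=1,2,3$. Three pairwise non-parallel lines give $X(2,2,2)$, and the functions $x$, $x-1$, $y$ give $[2][2]*$. By Proposition 1, the $\varphi_i$ only change signs of the $b_i$.

For $[2,2]*$, take $\ell_1=\ell_2=x$ and $\ell_3=y$, with $0,b_1,b_2$ distinct. The computation for non-parallel lines in Proposition 1 is unchanged. The mapping $\varphi_3$ changes the sign of $b_3$ and induces the reflection in $\alpha$. The mapping $\varphi_1$ replaces $(b_1,b_2)$ by $(-b_1,b_2-b_1)$, and $\varphi_2$ acts symmetrically. These two induce transpositions generating all permutations of the three ends over $x=0$.

In each case the $\varphi_i$ induce generators of $W(A)$, and the orbit of the parameters is finite. The words that fix the parameters are automorphisms of $X$, and their image has finite index in $W(A)$. ∎

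## Appendix. Two existence statements

### A.1 Proof of Lemma 1

We use the theorem of Fujita, Miyanishi–Sugie and Russell [MS, Ru]: *if $X$ is a smooth projective rational surface and $B$ is a connected reduced normal crossing divisor with $|n(K_X+B)|=\emptyset$ for all $n>0$, then $X\setminus B$ contains an open set isomorphic to $\Gamma\times\mathbb A^1$ for some curve $\Gamma$.*

The divisor $D$ is connected because $H^1(X,K_X)=0$. Also $K_X+D_{\rm red}\sim-(D-D_{\rm red})$ is the negative of a nonzero effective divisor. So the theorem applies to $B=D_{\rm red}$.

Resolve minimally the base points of the projection to $\Gamma$. This gives a ruling of a blow-up $X'$ of $X$. Exactly one horizontal curve $S$ lies outside the cylinder, and it is a section. The base points, if there are any, therefore form a single chain whose last exceptional curve is $S$.

Let $\omega$ be a two-form with divisor $-D$. Since $K_{X'}\cdot F=-2$, it has a double pole along $S$. Above a point where the polar divisor has multiplicity at most one, no exceptional curve is a pole. Hence every base point has multiplicity at least two. The divisor $D'=-\operatorname{div}\omega$ on $X'$ is thus effective, is supported on the full inverse image of $D$, and has horizontal part $2S$.

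Among all normal crossing blow-ups $X'$ with a ruling having these properties, choose one of least Picard number. By condition 3, $X$ is the minimal normal crossing resolution of the singularity obtained by contracting $D$. Every other normal crossing resolution dominates it. So $D'$ has no vertical $(-1)$-curve, since such a curve could be contracted.

Contract the fibres as in §2.1, so that $\sum m_p=e+2$ with $e\ge1$. If $e\ge2$, or if there are three special fibres, then $X'$ satisfies condition 3 and $X'=X$.

Otherwise $e=1$, and $S$ can be contracted while keeping normal crossings. The resulting surface maps to $\mathbb P^2$. The image of its anticanonical divisor is $3L$ or $2L+L'$, and in the second case $L\cap L'$ is not a centre. By negative definiteness, each of these lines contains a centre.

In the first case take the pencil of lines through a centre on $L$; the horizontal part is twice the exceptional curve. In the second take the pencil through a centre on $L'$; the horizontal part is $2L$. Both contradict the choice of $X'$. ∎

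### A.2 Unnodal surfaces with a given symbol

Perform the blow-ups prescribed by a symbol of the table, and define $D$ by (1). Formula (3) depends only on these blow-ups, and it shows that $Q$ contains a class of positive square. The components of $D$ are linearly independent, since $D$ contains no whole fibre. By the Hodge index theorem $D$ is negative definite, so the surface is additive.

Now move only the maximal centres. They are smooth points of the anticanonical curve, so the scheme $D$ does not change. Its support is a tree of rational curves, and hence $\mathrm{Pic}^0(D)=H^1(\mathcal O_D)\cong\mathbb C$ is torsion free.

For a smooth point $P$ of $D$, duality and $h^0(\mathcal O_D)=1$ give $h^0(\mathcal O_D(P))=1$. Thus $\mathcal O_D(P-P')$ has infinite order for distinct smooth points $P,P'$ of the same component.

Let $0\ne\alpha\in Q$, and choose an end $E$ with $\alpha\cdot E\ne0$. With the other centres fixed, $\alpha|_D$ is trivial for at most one position of the last centre of $E$. So triviality of $\alpha|_D$ defines a proper closed subset of the parameter space. A $(-2)$-curve outside $D$ is disjoint from $D$, and would give such a class. Outside a countable union of proper closed subsets, the surface is therefore unnodal. The same argument applies to the surfaces of Theorem 2. ∎
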